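\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Chimera Attractors in Continuous Media: Existence and Permanence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations indicate that a uniform medium with purely local coupling can divide itself into synchronized and desynchronized domains. In the complex Ginzburg-Landau equation, however, the chimera states found in this way are transients. Here, we prove that the same equation, on a two-dimensional periodic domain and with large linear dispersion, has chimera states that are attractors and last forever. They consist of stationary phase-locked islands in a sea of moving defects, across which the mean frequency varies from point to point. The shape of the islands and the frequency profile are obtained asymptotically in closed form. For a parameter set of positive measure, we further show that the variance of the local coupling field is finite in the coherent domain and infinite in the incoherent one. Permanent chimeras thus require neither discreteness, nonlocal coupling, nor chaos.
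\end{abstract}
\maketitle

A chimera state forms when identical oscillators separate into a group that shares one frequency and a group whose members drift relative to each other \cite{KB,AS}. Whether such a separation can last is a delicate question, since the classical chimeras of finite rings eventually collapse \cite{WO}. For networks, it has been answered by characterizing chimeras through their mean frequencies and proving that suitable invariant sets exist and persist \cite{AB,BA,ELPR}. Chimeras also occur when nondiffusing oscillators communicate through a diffusing agent \cite{SK,Laing,LD}, in which case the phase need not be continuous in space. Much less is established for media in which every variable diffuses.

The central example in this class is due to Nicolaou, Riecke, and Motter \cite{NRM}, who found in simulations of the complex Ginzburg-Landau (CGL) equation that a frozen spiral can coexist with amplitude turbulence. These frozen vortex chimeras are very long lived but transient, because new spirals eventually nucleate. The same authors conjectured that coherence is limited by fluctuations of a local coupling field. Related states have since been reported in other locally coupled models \cite{ACF,Kundu,GMK}, and the loss of frequency locking has been linked to phase singularities in globally coupled systems \cite{Thome}. To our knowledge, the evidence for chimeras in homogeneous, fully diffusive media has always relied on simulations, and no such state has been proved to survive indefinitely.

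In this Letter, we prove that the unmodified CGL equation with periodic boundary conditions has chimera states of infinite lifetime, which attract an open set of initial conditions. We call them {\em Hadamard chimeras}, because their dominant Fourier amplitudes form a complex Hadamard matrix, i.e., a matrix with orthogonal rows and entries of equal modulus \cite{TZ}. We determine their coherent domain, their frequency profile, and the fluctuations of their coupling field. The argument is outlined below and given in full in the Supplemental Material. No step relies on numerics.

We consider the CGL equation in the form
\begin{equation}
\label{cgle}
\frac{\partial A}{\partial t}=A+(1+ic_1)\nabla^2A-(1-ic_3)|A|^2A,
\end{equation}
with $A=r\e^{i\theta}$. We use the scaled coordinates $X=kx$ and $Y=\sqrt{q}\,ky$, and take $A$ to have period $2\pi M$ in each. Thus $k$ sets the scale of the pattern, $q$ sets the aspect ratio, and the integer $M$ sets the number of cells along each side. As in Ref.~\cite{NRM}, the observables are the time-averaged frequency $\omega_{\rm av}=\langle d\theta/dt\rangle$ and the amplitude of the local coupling field,
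\begin{equation}
\label{R}
R=\sqrt{1+c_1^2}\;|\nabla^2A|/|A|.
\end{equation}
We write $R_{\rm av}$ and $\sigma_R$ for the upper limits, as $t\to\infty$, of the running mean and standard deviation of $R$.

The states of interest occur for small $k$ and large $c_1$. They are close to $\e^{i\psi}P/\sqrt{13}$, where
\begin{align}
\label{P}
P={}&1+2z_1\cos X+2z_2\cos Y\nonumber\\
&-2z_1z_2\big(\cos X\cos Y+i\sqrt3\sin X\sin Y\big).
\end{align}
Here $\psi(t)$ is a global phase and $z_j=\e^{-i\varphi_j(t)}$, with $\dot\varphi_1\approx c_1k^2$ and $\dot\varphi_2\approx qc_1k^2$. The division of the medium is governed by the sign of
\begin{equation}
\label{D}
D=256\sin^4\!X\sin^4\!Y-72\cos2X\cos2Y-63.
\end{equation}
The set $D>0$ consists of three types of islands: large ones centered at $(\pi/2,\pi/2)$ and small ones centered at $(0,\pi/2)$ and $(\pi/2,0)$, all modulo $\pi$. The set $D<0$ is a connected sea. The large islands cover at least $1/9$ of the area and the sea at least $4/9$.

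To describe the frequencies, let $B_x=3-8\sin^2\!X\cos2Y$ and
\begin{equation}
\label{W}
W_x=\begin{cases}
\dfrac12+\dfrac1\pi\arctan\dfrac{B_x}{\sqrt{-D}}, & D<0,\\[8pt]
(1+\sgn B_x)/2, & D\ge0,
\end{cases}
\end{equation}
and define $B_y$ and $W_y$ by exchanging $X$ and $Y$. On the three types of islands, $(W_x,W_y)$ equals $(1,1)$, $(1,0)$, and $(0,1)$, respectively. Our main result is the following.

{\em Theorem.} Fix a real $c_3^0$, an irrational $q^0>0$, and $\delta>0$. There are compact sets $\mathcal C\subset\{D>0\}$ and $\mathcal I\subset\{D<0\}$ that together cover all but a fraction $\delta$ of each cell and have the following property. For every sufficiently small $k^0>0$ and every $M\ge1$, statements (i)--(iv) hold for all sufficiently large $c_1$ and all $(c_3,k,q)$ in a neighborhood of $(c_3^0,k^0,q^0)$ that does not depend on $c_1$.

(i) Equation \eqref{cgle} has an invariant five-torus, formed by the spatial translates of an invariant three-torus. Every solution starting near the five-torus converges exponentially to a solution on one of these translates. The remaining statements apply to each such solution, after a transient and a fixed shift of the origin.

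(ii) On $\mathcal C$, the amplitude $r$ is bounded away from zero and $R$ is bounded. The phase difference between two points of $\mathcal C$ in islands of the same type stays bounded for all time.

(iii) The mean frequency exists everywhere in $\mathcal C$ and almost everywhere in $\mathcal I$, and
\begin{equation}
\label{omega}
\left|\frac{\omega_{\rm av}}{c_1k^2}+W_x+qW_y\right|\le\delta.
\end{equation}
The fraction of pairs of points in $\mathcal I$ that have equal mean frequencies is at most $\delta$.

(iv) For each such $c_1$, $c_3$, and $k$, there is a set of $q$ of positive measure for which almost every pair of points in $\mathcal I$ has distinct mean frequencies, and for which $R_{\rm av}<\infty$ and $\sigma_R=\infty$ almost everywhere in $\mathcal I$.

Flat frequency plateaus joined by a smoothly varying profile, as in Eq.~\eqref{omega}, are the signature of the Kuramoto-Battogtokh chimera \cite{KB}. As in that case, the chimera coexists with full synchrony. The uniform oscillation is linearly stable when $(1+c_1^2)\lambda>2(c_1c_3-1)$ for every nonzero eigenvalue $\lambda$ of $-\nabla^2$ \cite{AK}, which holds here for large $c_1$.

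We now explain why these states are stable. We write
\begin{equation}
\label{fourier}
A=\sum_{m,n}b_{mn}(t)\,\e^{i(c_3-c\lambda_{mn})t}\,\e^{i(mX+nY)},
\end{equation}
where $c=c_1+c_3$, $\lambda_{mn}=k^2(m^2+qn^2)$, and $m,n$ run over the multiples of $1/M$. For large $c$, only resonant interactions survive averaging \cite{KM,KTZ}. For irrational $q$, these couple modes at the corners of rectangles parallel to the axes \cite{SW}. It is then useful to regard $b=(b_{mn})$ as a matrix. The averaged equation is
\begin{equation}
\label{avg}
\dot b_{mn}=-(1-ic_3)\,\partial F/\partial b_{mn}^*,
\end{equation}
with the Lyapunov function
\begin{align}
\label{F}
F={}&\sum_{m,n}(\lambda_{mn}-1)|b_{mn}|^2+N^2+\tr(bb^\dagger bb^\dagger)\nonumber\\
&-\sum_m\rho_m^2-\sum_n\tilde\rho_n^2+\frac12\sum_{m,n}|b_{mn}|^4.
\end{align}
Here $N$, $\rho_m$, and $\tilde\rho_n$ are the sums of $|b_{mn}|^2$ over the whole matrix, over row $m$, and over column $n$.

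A gradient structure of this kind was found in one dimension by Kostianko, Titi, and Zelik \cite{KTZ}. In that case each mode saturates its competitors twice as strongly as itself, so mixtures of modes are unstable (see also Ref.~\cite{Kulikov}). Kolesov and Rozov obtained stable tori in rectangles with Dirichlet walls \cite{KR}, which break translation symmetry. Our observation is that in two dimensions the trace term in Eq.~\eqref{F} stabilizes mixtures without any walls, because it favors orthogonal rows. As $k\to0$, the Hadamard matrix
\begin{equation}
\label{h}
h_{mn}=\frac{\e^{2\pi imn/3}}{\sqrt{13}},\qquad m,n\in\{-1,0,1\},
\end{equation}
extended by zeros, is a local minimum of $F$ (Sec.~S1). Its intensity $N=9/13$ is high enough to damp every other mode, at a rate of at least $2N-1=5/13$. Summing its nine modes gives Eq.~\eqref{P}.

The minimum has exactly five neutral directions: the phases $\psi$, $\varphi_1$, $\varphi_2$ and two translations. It therefore generates a normally attracting torus, which survives at finite $c_1$ (Secs.~S2 and S3). This alone would not produce a chimera, since even a very slow drift could carry the islands across the medium and erase the plateaus. Such a drift is excluded exactly by the symmetry $h_{-m,-n}=h_{mn}$.

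The frequency at a given point is the mean rotation rate of a sum of rotating vectors. Finding it is an instance of Lagrange's mean motion problem, and we adapt Weyl's method of averaging over the phases \cite{Weyl}. Where $D>0$, the sum $P$ does not vanish for any $(\varphi_1,\varphi_2)$. Its winding numbers are then integers, and the frequency is locked. Where $D<0$, the sum vanishes at two points of the $(\varphi_1,\varphi_2)$ torus, and the phase slips by $2\pi$ whenever the trajectory passes between them. These zeros move as $(X,Y)$ varies, so that neighboring points of the medium slip at different rates (Secs.~S4 and S5).

The solution also allows us to examine the role of fluctuations proposed in Ref.~\cite{NRM}. For a steady coupling field, the condition derived there for locking at frequency $\Omega$ is $R\ge R_{\rm c}=|c_3-\Omega|/\sqrt{1+c_3^2}$. The simulations revealed a halo that is incoherent even though $R_{\rm av}>R_{\rm c}$. Equation \eqref{cgle} gives $|d\theta/dt-c_3r^2|\le R$. Taking $\Omega$ to be the frequency of the large islands, we thus obtain from Eq.~\eqref{omega}
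\begin{equation}
\label{halo}
\frac{R_{\rm av}}{R_{\rm c}}\ge\sqrt{1+c_3^2}\;\frac{W_x+qW_y}{1+q}-O(\delta).
\end{equation}
Since $W_x$ and $W_y$ tend to $1$ at the edge of a large island, a halo necessarily exists for $c_3^0\neq0$ and small $\delta$. The mean-field threshold therefore does not locate the boundary of the coherent domain. By (ii) and (iv) the fluctuations do, as $\sigma_R$ is finite on $\mathcal C$ and infinite almost everywhere on $\mathcal I$.

In summary, we have shown that a homogeneous medium with strictly local coupling supports chimera states that are attractors, and we have derived their spatial structure. The result is asymptotic, in that we give no numerical thresholds for $k$ and $c_1$. It also concerns states different from the frozen vortex chimeras, whose existence still rests on simulations. In a Hadamard chimera the amplitude oscillates within the islands, and the motion is not turbulent. The domains are nevertheless separated permanently, which shows that the finite lifetime found previously is not an inherent property of chimeras in continuous media.

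\begin{thebibliography}{99}
\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. {\bf 5}, 380 (2002).
\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. {\bf 93}, 174102 (2004).
\bibitem{WO} M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E {\bf 84}, 015201 (2011).
\bibitem{AB} P. Ashwin and O. Burylko, Chaos {\bf 25}, 013106 (2015).
\bibitem{BA} C. Bick and P. Ashwin, Nonlinearity {\bf 29}, 1468 (2016).
\bibitem{ELPR} J. Eldering, J. S. W. Lamb, T. Pereira, and E. Roque dos Santos, Nonlinearity {\bf 34}, 5344 (2021).
\bibitem{SK} S. Shima and Y. Kuramoto, Phys. Rev. E {\bf 69}, 036213 (2004).
\bibitem{Laing} C. R. Laing, Phys. Rev. E {\bf 92}, 050904 (2015).
\bibitem{LD} B.-W. Li and H. Dierckx, Phys. Rev. E {\bf 93}, 020202 (2016).
\bibitem{NRM} Z. G. Nicolaou, H. Riecke, and A. E. Motter, Phys. Rev. Lett. {\bf 119}, 244101 (2017).
\bibitem{ACF} A. J. Alvarez-Socorro, M. G. Clerc, and M. A. Ferr\'e, Chaos Solitons Fractals {\bf 140}, 110169 (2020).
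\bibitem{Kundu} S. Kundu, P. Muruganandam, D. Ghosh, and M. Lakshmanan, arXiv:2105.10701.
\bibitem{GMK} V. Garc\'ia-Morales, J. A. Manzanares, and K. Krischer, Chaos Solitons Fractals {\bf 165}, 112808 (2022).
\bibitem{Thome} N. Thom\'e, Y. Murakami, Y. Sch\"ohs, and K. Krischer, arXiv:2607.15924.
\bibitem{TZ} W. Tadej and K. \.Zyczkowski, Open Syst. Inf. Dyn. {\bf 13}, 133 (2006).
\bibitem{AK} I. S. Aranson and L. Kramer, Rev. Mod. Phys. {\bf 74}, 99 (2002).
\bibitem{KM} S. Kuksin and A. Maiocchi, arXiv:1311.6793.
\bibitem{KTZ} A. Kostianko, E. Titi, and S. Zelik, arXiv:1601.00317.
\bibitem{SW} G. Staffilani and B. Wilson, arXiv:1806.01635.
\bibitem{Kulikov} A. N. Kulikov, Itogi Nauki Tekh. Sovrem. Mat. Pril. Temat. Obz. {\bf 216}, 66 (2022).
\bibitem{KR} A. Yu. Kolesov and N. Kh. Rozov, Theor. Math. Phys. {\bf 125}, 1476 (2000).
\bibitem{Weyl} H. Weyl, Am. J. Math. {\bf 60}, 889 (1938).
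\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub, {\it Invariant Manifolds}, Lecture Notes in Math. Vol. 583 (Springer, 1977).
\bibitem{KH} A. Katok and B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Chaps. 11 and 12.
\bibitem{Herman} M. R. Herman, Mesure de Lebesgue et nombre de rotation, in {\it Geometry and Topology}, Lecture Notes in Math. Vol. 597 (Springer, 1977), p. 271.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\bf\Large Supplemental Material to ``Chimera Attractors in Continuous Media: Existence and Permanence''}
\end{center}

\section*{S1. Stability of the nine-mode state}

We work in the Banach space $\mathcal B$ with norm $\|b\|=\sum(1+|m|+|n|)^2|b_{mn}|$. It is an algebra under convolution, and its norm controls two spatial derivatives of the field. Orthogonality refers to $\langle u,v\rangle=\mathrm{Re}\sum u_{mn}^*v_{mn}$, whose norm is written $|\cdot|_2$. We set $\gamma=1-ic_3$ and call $\{-1,0,1\}^2$ the {\em block}.

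Since $1-(1+ic_1)\lambda=i(c_3-c\lambda)+\gamma(1-\lambda)$, substituting Eq.~\eqref{fourier} into Eq.~\eqref{cgle} gives exactly
\begin{equation}
\label{exact}
\dot b=\gamma\big[(1-\lambda)b-Q_t(b)\big],\qquad
Q_t(b)_{mn}=\sum b_{m_1n_1}b^*_{m_2n_2}b_{m_3n_3}\,\e^{-ick^2(j+ql)t}.
\end{equation}
The sum is over $m_1-m_2+m_3=m$ and $n_1-n_2+n_3=n$. In the exponent,
\[
j=m_1^2-m_2^2+m_3^2-m^2=-2(m_1-m_2)(m_3-m_2),
\]
and $l$ is the same expression in the $n$'s. Let $Q$ be the part of the sum with $j=l=0$. The indicator of $j=0$ is $\delta_{m_1m_2}+\delta_{m_3m_2}-\delta_{m_1m_2}\delta_{m_3m_2}$. Multiplying it by the indicator of $l=0$ yields
\begin{equation}
\label{Q}
Q(b)_{mn}=2Nb_{mn}+2(bb^\dagger b)_{mn}-2(\rho_m+\tilde\rho_n)b_{mn}+|b_{mn}|^2b_{mn}.
\end{equation}
Replacing $Q_t$ by $Q$ gives Eqs.~\eqref{avg} and \eqref{F}. Both $Q_t$ and $Q$ come from real-trilinear maps on $\mathcal B$ of norm at most one.

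The function $F$ is unchanged when any row or column is multiplied by a phase. For $\chi=(\psi,X_0,Y_0,\varphi_1,\varphi_2)$, we define
\[
(g_\chi b)_{mn}=\e^{i(\psi+\xi_m+\eta_n)}b_{mn},\qquad
\xi_{\pm1}=\mp X_0-\varphi_1,\quad \eta_{\pm1}=\mp Y_0-\varphi_2,
\]
with all other $\xi_m$ and $\eta_n$ equal to zero. These maps form a five-torus $\mathbb T$ that acts smoothly and isometrically on $\mathcal B$, and freely near $h$. The function $F$ is also invariant under the inversion $(Ib)_{mn}=b_{-m,-n}$.

\medskip
{\em Lemma 1.} For small $k$ and every $M$, Eq.~\eqref{avg} has an equilibrium $\hat b=h+O(k^2)$ that is supported on the block and satisfies $I\hat b=\hat b$. Let $v_\perp$ denote the component of $v$ orthogonal to the orbit $\mathbb T\hat b$ at $\hat b$. There are $C,\kappa>0$ such that all solutions of the linearized equation obey $\|v_\perp(t)\|\le C\e^{-\kappa t}\|v(0)\|$.

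{\em Proof.} We first set $k=0$ and compute the second variation of $F$ at $h$. For $b$ supported on the block, let $Z=bb^\dagger-N/3$ and $\tilde Z=b^\dagger b-N/3$, which are traceless $3\times3$ matrices. Then
\begin{equation}
\label{squares}
F=-\frac9{26}+\frac{13}{18}\Big(N-\frac9{13}\Big)^2+\frac12\sum_{m,n}\Big(|b_{mn}|^2-\frac N9\Big)^2
+\Big[\,|Z|_2^2-|\diag Z|_2^2-|\diag\tilde Z|_2^2\,\Big].
\end{equation}
We have $h=\sqrt{3/13}\,V$, where $V$ is unitary and $|V_{mn}|^2=1/3$. Every squared quantity in Eq.~\eqref{squares} vanishes at $h$. Hence $h$ is critical, and the second variation is obtained by replacing each such quantity with its first variation, denoted by a prime. Direct substitution gives $\tilde Z'=V^\dagger Z'V$.

Let $\mathcal D$ be the space of real traceless diagonal matrices. Then $|\diag Z'|_2$ and $|\diag\tilde Z'|_2$ are the lengths of the projections of $Z'$ on $\mathcal D$ and on $V\mathcal DV^\dagger$. These spaces are orthogonal, because $\tr(d_1Vd_2V^\dagger)=\frac13\tr d_1\tr d_2=0$ for $d_1,d_2\in\mathcal D$. By Bessel's inequality, the bracket in Eq.~\eqref{squares} is nonnegative at second order.

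A null direction $v$ must therefore have $N'=0$ and leave every $|b_{mn}|$ unchanged to first order. This forces $\diag Z'=\diag\tilde Z'=0$, and then $Z'=0$. Writing $v_{mn}=i\vartheta_{mn}h_{mn}$ with real $\vartheta$, the last condition reads
\[
\sum_n(\vartheta_{mn}-\vartheta_{m'n})\,\e^{2\pi i(m-m')n/3}=0\qquad(m\ne m').
\]
A real combination of the three cube roots of unity vanishes only if its coefficients are equal. Thus $\vartheta_{mn}$ is a function of $m$ plus a function of $n$, which means that $v$ is tangent to $\mathbb Th$. (This last step is the known rigidity of the Fourier matrix of order three \cite{TZ}.)

Next let $v$ be supported outside the block. At any point supported on the block, such directions do not couple at second order to directions in the block. This follows from the invariance of $F$ under a sign change of all outer rows, or of all outer columns. Let $v_1$ and $v_2$ be the parts of $v$ in the rows and in the columns of the block, respectively. Because $hh^\dagger=h^\dagger h=3/13$ on the block, the second-order part of $\tr(bb^\dagger bb^\dagger)$ is $\frac6{13}(|v_1|_2^2+|v_2|_2^2)$. This cancels the second-order part of $\sum\rho_m^2+\sum\tilde\rho_n^2$. What remains of $F$ is $(2N-1)|v|_2^2=\frac5{13}|v|_2^2$.

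Now let $k$ be small. On the slice of the block through $h$ that is orthogonal to $\mathbb Th$, the implicit function theorem gives a locally unique critical point $\hat b=h+O(k^2)$. Uniqueness implies $I\hat b=\hat b$. By $\mathbb T$ invariance, $\hat b$ is critical within the block. It is an equilibrium of the full Eq.~\eqref{avg} because $Q$ preserves support on the block.

The Hessian $K=\lambda-1+DQ(\hat b)$ is symmetric and vanishes on the five tangent directions. Its other eigenvalues in the block remain positive by continuity. Outside the block $K\ge5/13-O(k^2)$, since $\lambda\ge0$ and $DQ(\hat b)-DQ(h)$ is $O(k^2)$ as an operator on $\ell^2$, uniformly in $M$. Thus $K\ge\kappa>0$ on the normal space, and the linearized equation $\dot v=-\gamma Kv$ gives
\[
\frac{d}{dt}\langle v,Kv\rangle=-2|Kv|_2^2\le-2\kappa\langle v,Kv\rangle.
\]
It follows that $|v_\perp(t)|_2\le C\e^{-\kappa t}\|v(0)\|$. The linearized time-one map fixes tangent vectors. It is also bounded from $\ell^2$ to $\mathcal B$ by parabolic smoothing, because $\hat b$ has finitely many modes and so $DQ(\hat b)$ is bounded on every Sobolev space. This gives the estimate in $\mathcal B$. \hfill$\square$

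\section*{S2. Convergence to the averaged equation}

From now on, $\hat b$ and Eq.~\eqref{avg} are taken at the reference values $(c_3^0,k^0,q^0)$, with $M$ fixed. The following averaging estimate is of a standard type \cite{KM,KTZ}. We prove it in the form that we need.

\medskip
{\em Lemma 2.} Fix $T>0$. On a neighborhood of $\mathbb T\hat b$ in $\mathcal B$, the map $b(0)\mapsto b(T)$ of Eq.~\eqref{exact} converges in $C^5$ to that of Eq.~\eqref{avg} in the joint limit $c\to\infty$, $(c_3,k,q)\to(c_3^0,k^0,q^0)$.

{\em Proof.} Choose the neighborhood so that the averaged solutions $b^0(t)$ are uniformly bounded on $[0,T]$. The propagator $E(t)=\e^{\gamma(1-\lambda)t}$ has norm at most $\e^t$. It depends smoothly on the parameters in operator norm, uniformly on $[0,T]$, since each function $(\lambda t)^p\e^{-\lambda t}$ is bounded. By Duhamel's formula and Gronwall's inequality, uniform convergence of the solutions follows once we show that
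\begin{equation}
\label{osc}
\int_0^tE(t-t')\big[Q_{t'}(b^0(t'))-Q(b^0(t'))\big]dt'\longrightarrow0
\end{equation}
uniformly in $t\le T$ and in the initial condition.

The interval $t'\le\tau$ contributes $O(\tau)$. For $t'\ge\tau$, Duhamel's formula shows that the modes of $b^0$ with $\lambda>\lambda_*$ have total norm $O(\e^{-\lambda_*\tau}+1/\lambda_*)$. Discarding them changes Eq.~\eqref{osc} by the same order. Finitely many monomials remain, with amplitudes that have bounded time derivatives and with phases $\e^{-ick^2(j+ql)t'}$, $(j,l)\neq(0,0)$. Because $j$ and $l$ are rational and $q^0$ is not, these finitely many numbers $j+ql$ are bounded away from zero for $q$ near $q^0$. Integration by parts bounds their contribution by $O(1/c)$. Choosing first $\tau$, then $\lambda_*$, and then $c$ and the parameter neighborhood proves Eq.~\eqref{osc}.

The variational equations and the trilinear bounds show that the first six derivatives of both maps are bounded uniformly in $c$. Interpolating between these bounds and the uniform convergence, along line segments, gives $C^5$ convergence on a slightly smaller neighborhood. \hfill$\square$

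\section*{S3. Permanence at finite dispersion}

We now prove statement (i). Near $\mathbb T\hat b$, we write the Fourier coefficients of $A$ as $g_\chi(\hat b+\varepsilon u)$, with $u$ in the normal space and $\|u\|\le1$. For small $\varepsilon$, the pairs $(\chi,u)$ are smooth coordinates on a tube. Global phase shifts, translations, and the factor $\e^{i(c_3-c\lambda)t}$ in Eq.~\eqref{fourier} all multiply rows and columns by phases. Each therefore acts as $(\chi,u)\mapsto(\chi+\chi_0,Ju)$, where $J$ is a linear isometry equal to the identity on the block.

By Lemma 1, we can fix $T$ so that the linearized averaged flow over time $T$ has norm at most $1/2$ on normal components. The averaged flow commutes with $\mathbb T$ and fixes $\mathbb T\hat b$. Lemma 2 then shows that the time-$T$ map of Eq.~\eqref{cgle} has the form
\begin{equation}
\label{G}
G(\chi,u)=\big(\chi+\chi_0+f_1(\chi,u),\ \Lambda u+f_2(\chi,u)\big),\qquad\|\Lambda\|\le\tfrac12,\qquad\|f_{1,2}\|_{C^5}\le\varepsilon_1.
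\end{equation}
Here $\varepsilon_1=O(\varepsilon)+o(1)/\varepsilon$, where $o(1)$ refers to the limit in Lemma 2. Hence $\varepsilon$ and $\varepsilon_1$ can both be made arbitrarily small.

We apply the graph transform \cite{HPS}, and recall the steps to show that the estimates do not depend on $\chi_0$ or $\Lambda$. Consider graphs $u=w(\chi)$ whose $C^{4,1}$ norm (four Lipschitz derivatives) is at most $1/2$. This set is closed under uniform limits. Over each graph, the base map $\chi\mapsto\chi+\chi_0+f_1(\chi,w(\chi))$ is a diffeomorphism within $O(\varepsilon_1)$ of a translation. The image is thus a graph of norm at most $1/4+O(\varepsilon_1)$, and the uniform distance between two graphs is multiplied by at most $1/2+O(\varepsilon_1)$. There is consequently a unique invariant graph $\mathcal M=\{u=w(\chi)\}$.

The same estimate shows that $\|u-w(\chi)\|$ is multiplied by at most $2/3$ at each iteration. Thus $\mathcal M$ attracts the tube and contains every subset of the tube that $G$ maps onto itself. Let $G_0$ be the base map over $\mathcal M$, whose inverse has Lipschitz constant $1+O(\varepsilon_1)$. For any orbit $(\chi_j,u_j)$, the points $G_0^{-j}(\chi_j)$ converge geometrically. Their limit defines an orbit on $\mathcal M$ that the given orbit approaches exponentially.

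For small $t$, the image of $\mathcal M$ under the CGL flow lies in the tube and is mapped onto itself by $G$. Therefore $\mathcal M$ is invariant under the flow. For the same reason, it is invariant under phase shifts, translations, and $I$. Moreover, $w$ is jointly $C^4$ in $(\chi,q)$ at fixed $c_1$, $c_3$, and $k$. Indeed, $G$ is smooth in $q$, so the argument can be repeated with $q$, rescaled on a short interval, as an additional base coordinate that $G$ leaves fixed.

It remains to exclude drift. The inversion acts by $(X_0,Y_0,u)\mapsto(-X_0,-Y_0,Iu)$ and leaves $\psi$, $\varphi_1$, and $\varphi_2$ unchanged. Since $\mathcal M$ has one point over each $\chi$, its points with $X_0=Y_0=0$ are fixed by $I$. The flow preserves this symmetry, and points fixed by $I$ can only have $(X_0,Y_0)$ in a discrete set. Hence the three-torus $\{X_0=Y_0=0\}\subset\mathcal M$ is invariant, and $\mathcal M$ is the union of its translates. This proves (i).

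On the three-torus, phase invariance gives
\begin{equation}
\label{reduced}
A=\e^{i\psi}U(X,Y,\varphi_1,\varphi_2),\qquad
\dot\psi=O(1),\quad\dot\varphi_1=ck^2+O(1),\quad\dot\varphi_2=qck^2+O(1).
\end{equation}
The $O(1)$ terms are functions of $(\varphi_1,\varphi_2)$ bounded in $C^4$ independently of $c$. To see this, note that $\chi$ is a smooth function of the nine block coefficients. In their equations of motion, the term $i(c_3-c\lambda)$ generates a uniform translation of $\chi$, and the other terms do not involve $c$.

Finally, $\sum h_{mn}\e^{i(mX+nY)}z_1^{m^2}z_2^{n^2}=P/\sqrt{13}$. By taking $k^0$ and $\varepsilon$ small, we can therefore make $U$ as close as desired to $P/\sqrt{13}$, together with all its first derivatives and its second spatial derivatives.

\section*{S4. Geometry of the coherent and incoherent domains}

Write $P=P_0(z_1)+z_2P_1(z_1)$. Expanding Eq.~\eqref{P} gives
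\begin{equation}
\label{mod}
|P_1|^2-|P_0|^2=B_y-\mathrm{Re}(E_yz_1),\qquad
E_y=4\cos X\,(2+\cos2Y)+4\sqrt3\,i\sin X\sin2Y.
\end{equation}
With $S_1=\sin^2\!X$ and $S_2=\sin^2\!Y$, we have $B_y=3-8S_2+16S_1S_2$ and $|E_y|^2=16[(1-S_1)(3-2S_2)^2+12S_1S_2(1-S_2)]$. Hence
\begin{equation}
\label{DS}
B_y^2-|E_y|^2=256S_1^2S_2^2-288S_1S_2+144(S_1+S_2)-135=D.
\end{equation}
The same relations hold with $(X,z_1)$ and $(Y,z_2)$ exchanged, which defines $E_x$. We set $\beta_{x,y}=\arg E_{x,y}$.

As $\varphi_2$ increases by $2\pi$, the argument of $P$ changes by $-2\pi$ if $|P_1|>|P_0|$ and by zero if $|P_1|<|P_0|$. By Eq.~\eqref{mod}, the first case occurs for a fraction $W_y$ of the values of $\varphi_1$. Averaging over the $(\varphi_1,\varphi_2)$ torus, and arguing likewise for $\varphi_1$, we find
\begin{equation}
\label{weyl}
\overline{\partial_{\varphi_1}\arg P}=-W_x,\qquad\overline{\partial_{\varphi_2}\arg P}=-W_y.
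\end{equation}
If $D>0$, then $P$ has no zeros. If $D<0$, the expression in Eq.~\eqref{mod} has two simple zeros, at which $-P_0/P_1$ crosses the unit circle transversally and in opposite directions. Thus $P$ has exactly two zeros $(\varphi_1^\pm,\varphi_2^\pm)$, which are nondegenerate and which we label by their indices $\pm1$. In some order, their coordinates are
\begin{equation}
\label{zeros}
\varphi_1=\beta_y\pm\pi(1-W_y),\qquad\varphi_2=\beta_x\pm\pi(1-W_x).
\end{equation}

The polynomial in Eq.~\eqref{DS} is convex in each variable separately. On the line $S_1=1/4$ it equals $16S_2^2+72S_2-99<0$, and it is likewise negative on $S_2=1/4$. Every point with $D<0$ is therefore joined to these lines within $\{D<0\}$, so the sea is connected. Similarly, every point with $D>0$ is joined within $\{D>0\}$ to a corner of the unit square. The values at $(0,0)$, $(1,0)$, $(0,1)$, and $(1,1)$ are $-135$, $9$, $9$, and $121$, which gives the three types of islands.

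Since $D=0$ at $(3/4,3/4)$ and $D=-27$ at $(3/4,0)$, convexity also gives $D>0$ for $S_1,S_2>3/4$ and $D<0$ for $S_1,S_2<3/4$. These regions have area fractions $1/9$ and $4/9$. Moreover, $E_x$ and $E_y$ vanish only at island centers. Hence $B_x$ and $B_y$ are nonzero where $D\ge0$, and $W_x$ and $W_y$ are continuous.

\medskip
{\em Lemma 3.} Let $s^0_\pm=\varphi_2^\pm-q^0\varphi_1^\pm$ and $\mathcal J=\partial(s_+^0,s_-^0)/\partial(X,Y)$. In the sea, the zero set of $\mathcal J$ and every level set of $W_x+q^0W_y$ have zero area.

{\em Proof.} Both functions are real analytic on the connected sea, so it suffices to examine them near $X=Y=0$. Up to terms of fourth order,
\[
\beta_x=\beta_y=\frac{2XY}{\sqrt3},\qquad
W_x=W_0+\frac{Y^2-4X^2}{2\pi\sqrt{15}},\qquad
W_y=W_0+\frac{X^2-4Y^2}{2\pi\sqrt{15}},
\]
with $W_0$ constant. Hence $W_x+q^0W_y$ is not constant. By Eq.~\eqref{zeros}, up to constants, $s_+^0+s_-^0=2(\beta_x-q^0\beta_y)$ and $s_+^0-s_-^0=\pm2\pi(W_x\pm q^0W_y)$ for some choice of signs. On $Y=0$, the Jacobian is then a nonzero multiple of $(1-q^0)(4\mp q^0)X^2+O(X^4)$. This does not vanish identically, because $q^0$ is irrational. \hfill$\square$

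\medskip
We now define
\[
\mathcal C=\{D\ge d\},\qquad\mathcal I=\{D\le-d,\ |\mathcal J|\ge d\},
\]
with $d>0$ so small that at most a fraction $\delta$ of the area is omitted. These sets depend only on $q^0$ and $\delta$, and they determine how close $U$ must be to $P/\sqrt{13}$ below. The remaining choices are made in the order $k^0$, $M$, $T$, $\varepsilon$, and finally the parameter neighborhood and the lower bound on $c_1$.

\section*{S5. Derivation of the frequency profile}

By Eq.~\eqref{reduced}, $d\varphi_2/d\varphi_1=q+O(1/c)$. The return map $\Pi$ to a section $\varphi_1=\varphi_*$ is thus a $C^4$ circle diffeomorphism close to the rotation by $2\pi q^0$. Its rotation number is $\nu=q+O(1/c)$, and the return time is $(2\pi/ck^2)[1+O(1/c)]$.

We use two classical facts \cite{KH}. If $\nu$ is irrational, then $\Pi$ is conjugate to a rotation by a homeomorphism (Denjoy's theorem). If $\nu$ is rational, every orbit splits into finitely many monotonically convergent subsequences. In both cases, averages of continuous functions and of step functions exist along every orbit. In particular, $\dot\psi$, $\dot\varphi_1$, and $\dot\varphi_2$ have time averages.

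On $\mathcal C$, the modulus of $P$ is bounded below. After a transient, $\sqrt{13}\,A\e^{-i\psi}/P$ is therefore close to $1$ for every solution in (i). It follows that $r$ is bounded below, that $R$ is bounded, and that
\[
\theta=\psi-W_x\varphi_1-W_y\varphi_2+\text{a bounded function}.
\]
The integers $W_x$ and $W_y$ depend only on the type of island. This proves (ii), and Eq.~\eqref{omega} on $\mathcal C$.

We cover $\mathcal I$ by finitely many small discs. On each, we require that $(s_+^0,s_-^0)$ be a coordinate system with nearly constant differential, and that some section $\varphi_1=\varphi_*$ stay away from the zeros of $P$. Fix one disc and let $\mathbf x=(X,Y)$ lie in it. Label each trajectory segment between two returns by its initial value $\varphi_2=s$. By $C^1$ closeness, $U(\mathbf x,\cdot)$ has exactly two zeros, which are nondegenerate and of opposite index. They lie on segments with labels $s_\pm(\mathbf x)$ that are $C^1$ close to $s_\pm^0+q^0\varphi_*$. Thus $(s_+,s_-)$ is also a coordinate system on the disc.

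Let $\Gamma(\mathbf x,s)$ be the change of $\arg U$ along segment $s$. Let $\alpha(\mathbf x,s)$, $s\in\mathbb R$, be a continuous branch of $\arg U$ on the section. Then $\alpha+ps$ is periodic in $s$ for an integer $p$ that is constant on the disc. The quantity $\Gamma(\mathbf x,s)-\alpha(\mathbf x,\Pi(s))+\alpha(\mathbf x,s)$ is a multiple of $2\pi$. It changes only when the segment crosses a zero, and then by $\pm2\pi$ according to the index. Hence
\begin{equation}
\label{gain}
\Gamma(\mathbf x,s)=\alpha(\mathbf x,\Pi(s))-\alpha(\mathbf x,s)+2\pi\big[n_0\pm n(\mathbf x,s)\big],\qquad
n=\Big\lfloor\frac{s-s_-}{2\pi}\Big\rfloor-\Big\lfloor\frac{s-s_+}{2\pi}\Big\rfloor,
\end{equation}
where the integer $n_0$ and the sign are constant on the disc. Averaging along an orbit $s_j=\Pi^j(s_0)$ gives the mean gain per return,
\begin{equation}
\label{meangain}
\bar\Gamma(\mathbf x)=2\pi\big[n_0-p\nu\pm\bar n(\mathbf x)\big].
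\end{equation}

Equation \eqref{meangain} also holds, with the same integers and sign, for $P$ and the linear flow of slope $q^0$. In that case $\bar n=(s_+^0-s_-^0)/2\pi$, and Eq.~\eqref{weyl} gives $\bar\Gamma=-2\pi(W_x+q^0W_y)$. Now, a sufficiently long string of iterates of an irrational rotation visits every interval with nearly the uniform frequency, whatever its starting point. Strings of that fixed length under $\Pi$ are uniformly close to strings of the rotation. Therefore $\bar n$, and with it $\bar\Gamma$, is uniformly as close as desired to its value for $P$.

To pass from $\bar\Gamma$ to $\omega_{\rm av}$, we must control close encounters with the zeros. Let $d_j(\mathbf x)$ be the distance on the circle from $s_j$ to $\{s_+(\mathbf x),s_-(\mathbf x)\}$. Since $s_\pm$ are coordinates, the set where $d_j<j^{-2}$ has area $O(j^{-2})$. By the Borel-Cantelli lemma, almost every $\mathbf x$ has $d_j\ge j^{-2}$ for all large $j$. Near a nondegenerate zero, $|U|$ is comparable to the distance from it. For such $\mathbf x$, we thus have $|U|\ge\mathrm{const}\cdot t^{-2}$ at large times, and the phase varies by only $O(\log j)$ during the $j$th return.

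Any solution in (i) differs from a solution $A_{\mathcal M}$ on the torus by an exponentially small amount in $\mathcal B$. At almost every $\mathbf x$, it follows that
\begin{equation}
\label{shadow}
A/A_{\mathcal M}\to1,\qquad R=[1+o(1)]R_{\mathcal M}+o(1)\qquad(t\to\infty).
\end{equation}
Hence $\omega_{\rm av}$ exists and equals $\langle\dot\psi\rangle$ plus the ratio of $\bar\Gamma$ to the mean return time. Since $c/c_1\to1$, this proves Eq.~\eqref{omega} on $\mathcal I$, with an error that can be made smaller than any prescribed $\delta'$.

Two points can then share a mean frequency only if their values of $W_x+q^0W_y$ differ by $O(\delta')$. By Lemma 3, the fraction of such pairs tends to zero with $\delta'$. This completes the proof of (iii).

\section*{S6. Incoherence and divergence of the fluctuations}

We use the following theorem of Herman \cite{Herman}. If a $C^1$ one-parameter family of orientation-preserving $C^3$ circle diffeomorphisms has different rotation numbers at its two ends, then the parameters for which the map is $C^1$ conjugate to an irrational rotation form a set of positive Lebesgue measure. By Sec.~S3, $\Pi$ is such a family in $q$. Its rotation number $\nu=q+O(1/c)$ differs at the two ends of the allowed interval when $c$ is large. We take $q$ in the resulting set and let $H$ be the increasing lift of the conjugacy. The property does not depend on the section, since different sections are related by the flow.

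Every orbit is equidistributed in the coordinate $H$, so that
\[
\bar n=\big[H(s_+)-H(s_-)\big]/2\pi.
\]
On each disc, Eq.~\eqref{meangain} shows that $\omega_{\rm av}$ is a nonconstant affine function of $\bar n$. It is therefore strictly monotonic in $s_+$ at fixed $s_-$. By Fubini's theorem, each of its level sets has zero area, and so almost every pair of points in $\mathcal I$ has distinct mean frequencies.

For the coupling field, we note that Eq.~\eqref{P} satisfies
\[
(\partial_X^2+q\,\partial_Y^2)P=-i(\partial_{\varphi_1}+q\,\partial_{\varphi_2})P.
\]
The right side is nonzero at a nondegenerate zero of $P$. Thus $|\nabla^2U|$ is bounded below near the zeros of $U$, and there $R_{\mathcal M}$ is comparable to the inverse distance from the zero. Integrating over the $j$th return gives
\[
\int R_{\mathcal M}\,dt\le C\big(1+|\log d_j|\big),\qquad
\int R_{\mathcal M}^2\,dt\ge\frac{1}{C\,d_j}\quad\text{for small }d_j,
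\]
with $C$ independent of $j$. Since $H$ is a $C^1$ diffeomorphism, we may measure $d_j$ in the coordinate $H$, in which $\Pi$ is a rotation.

The logarithm of the distance to a point is integrable on the circle. By Birkhoff's theorem, the average of $|\log d_j|$ is thus bounded for almost every $(s_+,s_-)$, and hence for almost every $\mathbf x$. The inverse distance is not integrable. Applying equidistribution to its bounded continuous truncations shows that the average of $1/d_j$ diverges. The running mean of $R_{\mathcal M}$ therefore stays bounded, while that of $R_{\mathcal M}^2$ tends to infinity. By Eq.~\eqref{shadow}, the same holds for $R$ along every solution in (i). Thus $R_{\rm av}<\infty$ and $\sigma_R=\infty$ almost everywhere in $\mathcal I$, which proves (iv) and completes the proof of the theorem. \hfill$\square$

\end{document}
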